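\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\vartriangleleft$}}{\end{proof}}

\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\res}{{\upharpoonright}}

\title{A Short Separation of Quasi-Isometry from\\
Recursive Quasi-Isometry Between Infinite Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Celine, Gao,
Jain, Lou, Stephan and Wu (2024): one recursive binary string can be
quasi-isometrically reducible to another although no reduction is recursive.
Both of our strings arise from alternating runs of $0$'s and $1$'s by
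overwriting a sparse set of runs with the pattern $\cdots0101\cdots$.
The branches of a Kleene tree are coded by the rates at which a reduction can
move ahead along these runs.
\end{abstract}

\section{Introduction}

A quasi-isometry compares two metric spaces while disregarding bounded errors
and bounded changes of scale. The notion comes from geometric group theory.
Khoussainov and Takisaka \cite{KT17,KT22} carried it over to infinite strings by
treating letters as colours of positions and asking that the colours be
preserved. They raised the following problem (see \cite{CGJLSW24}):
{\em when one recursive string is quasi-isometrically reducible to another,
can the reduction always be chosen recursive?}

Celine, Gao, Jain, Lou, Stephan and Wu \cite{CGJLSW24} showed that it cannot;
they report that the result is also contained in Lou's bachelor thesis. Theirs
is the only earlier proof known to us. It divides both strings into blocks and
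follows the {\em lead} of a reduction, which is the number of blocks by which
the image of a block is ahead of the block itself. The base-$4$ digits of the
lead spell out a node of a Kleene tree, a recursive binary tree which has
infinite branches but no recursive one. Appending a digit therefore requires
every reduction to multiply its lead by exactly $4$. The construction uses
$n+1$ kinds of blocks at stage $n$, arranged in join, scaling, branching and
selection segments, and its verification takes eleven claims.

The present work removes the need for multiplication. We store the node in the
base-$4$ digits of the {\em lead divided by the stage number}. Following a
branch then only requires the lead to grow by a bounded amount at each stage.
Moreover, the lead need not be controlled exactly, since errors of order
$\sqrt n$ at stage $n$ do no harm. As a result, one kind of block can serve both
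to test the lead and to let it change, and all other blocks are constant runs.
The strings are given by explicit formulas, and arbitrary reductions between
them are analysed by a single lemma.

The use of a Kleene tree, the lead, base-$4$ coding, and the ideas of testing
the lead with a marked block and changing it at an alternating block all come
from \cite{CGJLSW24}. The fact that long runs must be matched one by one is used
in \cite[proof of Theorem II.5]{KT17}. Blocks which can receive either colour
also appear in Basu and Sly's work on Lipschitz embeddings
\cite[Section 2.1]{BS14}. What is new here is the coding by rates and the
counting argument which recovers a branch from it.

\section{Notation}

We write $\bbbn=\{1,2,\ldots\}$ and $\bbbn_0=\bbbn\cup\{0\}$. All strings are
binary. An infinite string is a function $\alpha:\bbbn\to\{0,1\}$, and
$\alpha(x)$ is the {\em colour} of position $x$. The prefix of length $i$ of a
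string $\sigma$ is $\sigma\res i$. A {\em tree} is a prefix-closed set of finite
strings, and a {\em branch} of it is an infinite string whose finite prefixes
all belong to it. Let $\varphi_1,\varphi_2,\ldots$ be a standard enumeration of
the partial recursive functions. Constants in $O$- and $\Theta$-notation may
depend on the reduction under discussion.

\section{Quasi-Isometries and Block Strings}

\begin{definition}[Quasi-Isometric Reductions, \cite{KT17}]\label{defn:qi}
Let $\alpha$ and $\beta$ be infinite strings. A function $f:\bbbn\to\bbbn$ is a
{\em quasi-isometric reduction}, or simply a {\em reduction}, from $\alpha$ to
$\beta$ iff $\beta(f(x))=\alpha(x)$ for all $x$ and there are $A\geq1$ and
$B\geq0$ such that
\[
|x-y|/A-B\leq|f(x)-f(y)|\leq A|x-y|+B\quad\text{for all }x,y\in\bbbn
\]
and every position lies within distance $A$ of the range of $f$.
We write $\alpha\leq_{qi}\beta$ iff such an $f$ exists.
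\end{definition}

Reductions preserve the order of distant positions; see
\cite[Lemma II.2]{KT17} and \cite[Section 3]{CGJLSW24}. We include a proof of
this known fact.

\begin{lemma}\label{lem:order}
Every reduction $f$ satisfies $f(x)=\Theta(x)$, and there is a $C\in\bbbn$ such
that for all $x,y\in\bbbn$:
\begin{enumerate}[\upshape(a)]
\item $|x-y|/C-C\leq|f(x)-f(y)|\leq C|x-y|$;
\item if $x+C<y$, then $f(x)<f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C\geq A(A+2B)$. Then $C\geq A+B$, which gives (a), and putting $y=1$ in
(a) gives $f(x)=\Theta(x)$. For (b), suppose that $x<y$ and $f(y)\leq f(x)$.
As $f$ tends to infinity, there is a last $z\geq y$ with $f(z)\leq f(x)$.
Then $f(z)\leq f(x)<f(z+1)\leq f(z)+A+B$. Hence $(z-x)/A-B\leq A+B$, and so
$y-x\leq z-x\leq C$.
\end{proof}

All strings between which we consider reductions have the following shape.

\begin{definition}[Block Strings]\label{defn:block}
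Let $c\in\bbbn$ and $X\subseteq\bbbn$. For $k\in\bbbn_0$, {\em block $k$} of the
string $w_{c,X}$ consists of the positions $x$ with $ck^2\leq x<c(k+1)^2$.
These positions have the colours
\[
w_{c,X}(x)=\begin{cases}
k\bmod 2 & \text{if }k\notin X,\\
x\bmod 2 & \text{if }k\in X.
\end{cases}
\]
The block is called {\em solid} in the first case and {\em striped} in the
second.
\end{definition}

For $k\geq1$, block $k$ has length $c(2k+1)$. The next lemma says that, away
from the striped blocks of the second string, a reduction advances exactly one
block at a time.

\begin{lemma}[Block Lemma]\label{lem:block}
Let $f$ be a reduction from $w_{c,X}$ to $w_{d,Y}$. For $k\in\bbbn$, let $g(k)$
be the index of the block of $w_{d,Y}$ containing $f(ck^2)$. Then there is a
$D\in\bbbn$ such that for all sufficiently large $k$:
\begin{enumerate}[\upshape(i)]
\item $k/D\leq g(k)\leq Dk$;
\item $g(k)\leq g(k+1)\leq g(k)+D$ and $g(k)<g(k+D)$;
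\item if $g(k)$ is not within distance $D$ of $Y$, then $k\notin X$ and
$g(k+1)=g(k)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_k$ and $J_k$ denote block $k$ of $w_{c,X}$ and of $w_{d,Y}$ respectively.
Take $C$ satisfying (a) and (b) of Lemma \ref{lem:order}, and let $k$ be large.

Since $f(ck^2)=\Theta(k^2)$, we have $g(k)=\Theta(k)$. By (a), the set
$f(I_k\cup I_{k+1})$ lies within distance $O(k)$ of $f(ck^2)$, where all blocks
have length $\Theta(k)$. So every large enough constant $D$ satisfies (i) and
\begin{equation}\label{eqn:local}
f(I_k\cup I_{k+1})\subseteq J_{g(k)-D}\cup\cdots\cup J_{g(k)+D}.
\end{equation}
Together with (b), this gives $g(k)\leq g(k+1)\leq g(k)+D$. By (a) and (b),
\[
f(c(k+D)^2)-f(ck^2)\geq 2Dk/C-C.
\]
If $D$ is large enough, this exceeds $|J_{g(k)}|=O(k)$, and so $g(k)<g(k+D)$.
This proves (ii).

Under the hypothesis of (iii), the blocks on the right of (\ref{eqn:local}) are
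solid, alternate in colour and are longer than $2C$. By (a), two positions of
$I_k\cup I_{k+1}$ at distance at most $2$ are therefore mapped into the same
block if their colours agree, and into adjacent blocks otherwise. The positions
of $I_k$ of a given colour are linked by steps of length at most $2$, so they
are all mapped into one block.

If $I_k$ were striped, it would contain positions $x<y<z$, pairwise more than
$C$ apart, with colours $0,1,0$. By (b), $f(y)$ would lie between $f(x)$ and
$f(z)$ and hence in a solid block of colour $0$, which is impossible. Thus $I_k$
is solid, that is, $k\notin X$, and $f(I_k)\subseteq J_{g(k)}$. In the same way,
$I_{k+1}$ is solid and $f(I_{k+1})\subseteq J_{g(k+1)}$. The last position of
$I_k$ and the first of $I_{k+1}$ differ in colour, so $J_{g(k)}$ and
$J_{g(k+1)}$ are adjacent. By (ii), $g(k+1)=g(k)+1$.
\end{proof}

Following \cite{CGJLSW24}, we call $L(k)=g(k)-k$ the {\em lead} of $f$ at
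block $k$.

\section{Non-Recursive Quasi-Isometric Reductions}

\begin{definition}[Many-One Reducibility, \cite{CGJLSW24}]
We write $\alpha\leq_{mqi}\beta$ iff some quasi-isometric reduction from
$\alpha$ to $\beta$ is recursive.
\end{definition}

The first sentence of the next theorem is the main theorem of \cite{CGJLSW24}.
The abstract of that paper calls the reducibility strict, and the second
sentence covers both senses of this word.

\begin{theorem}\label{thm:main}
There are recursive binary strings $\alpha$ and $\beta$ with
$\alpha\leq_{qi}\beta$ and $\alpha\not\leq_{mqi}\beta$. Moreover, some reduction
from $\alpha$ to $\beta$ is strictly increasing, and
$\beta\not\leq_{qi}\alpha$.
\end{theorem}

\begin{proof}
The plan is as follows. Each node $\sigma$ of a Kleene tree is given a rate
$v(\sigma)$ in a Cantor set. The striped blocks are placed so that the lead at
block $n!$ must be $n\cdot v(\sigma)+O(1)$ for some node $\sigma$. From there to
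block $(n+1)!$, a reduction meets only $O(\sqrt n)$ striped blocks, so its rate
changes by $O(1/\sqrt n)$. This is eventually too little to cross any given gap
of the Cantor set, and so the rates determine a branch.

\paragraph{Construction.}
Let $T$ consist of the finite strings $\sigma$ for which there is no
$e\leq|\sigma|$ such that $\varphi_e(e)$ halts within $|\sigma|$ steps with
output $\sigma(e)$. This is a standard form of Kleene's tree \cite{Kleene52}.
It is recursive, and its branches are the strings $Z$ with
$Z(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined. So no branch is
recursive. There are infinitely many branches, since $\varphi_e(e)$ is undefined
for infinitely many $e$.

For a finite string $\sigma$, put
$v(\sigma)=\sum_{i=1}^{|\sigma|}\sigma(i)4^{-i}\in[0,\frac13]$.
Since $\sum_{j>i}4^{-j}=\frac13\cdot4^{-i}$, looking at the first difference
between two strings $\sigma,\tau$ of length at least $i$ shows that
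\begin{equation}\label{eqn:gap}
\sigma\res i\neq\tau\res i\ \Rightarrow\
|v(\sigma)-v(\tau)|\geq\tfrac23\cdot4^{-i}.
\end{equation}
For $n\in\bbbn$, let $T_n$ be the set of strings in $T$ of length
$\lfloor\log_4n\rfloor$, and define the {\em $n$-th window}
\[
W_n=\{k\in\bbbn:|k-n!-n\cdot v(\sigma)|\leq4\text{ for some }\sigma\in T_n\}.
\]
As $|T_n|\leq\sqrt n$, we have
\begin{equation}\label{eqn:window}
|W_n|\leq9\sqrt n\qquad\text{and}\qquad W_n\subseteq[n!-4,\,n!+n+4].
\end{equation}
The two strings are
\[
\alpha=w_{1,X}\ \text{ with }X=\{n!:n\in\bbbn\},\qquad
\beta=w_{2,Y}\ \text{ with }Y=\bigcup_{n\in\bbbn}W_n.
\]
To decide whether $k\in Y$, one only needs to inspect the windows with
$n!\leq k+4$. Hence both strings are recursive.

\begin{claim}\label{clm:exists}
Every branch $Z$ of $T$ computes a strictly increasing reduction from $\alpha$
to $\beta$.
\end{claim}

\begin{claimproof}
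Let $Z_n$ be the prefix of $Z$ in $T_n$, and put $r_0=0$ and
$r_n=n\cdot v(Z_n)$. Then $r_1=0$. For $n\geq2$, the strings $Z_{n-1}$ and $Z_n$
are equal unless $n$ is a power of $4$, and so $v(Z_n)-v(Z_{n-1})\in\{0,1/n\}$.
Hence $0\leq r_n-r_{n-1}\leq\frac13+1<2$ for all $n\in\bbbn$. Let $\ell_n$ be
the largest even integer not exceeding $r_n$. Then
\[
r_n-4<\ell_{n-1}\leq\ell_n\leq r_n.
\]
Give each block $k\geq1$ of $\alpha$ a {\em target} in $\beta$ as follows.
\begin{itemize}
\item If $k=n!$, the target is the union of the blocks
$k+\ell_{n-1},\ldots,k+\ell_n$. By the last display, these are one or three
blocks whose indices lie in $W_n$, so they are striped.
\item If $n!<k<(n+1)!$, the target is block $k+\ell_n$. As $\ell_n$ is even,
this block is either striped or has the colour of the solid block $k$ of
$\alpha$.
\end{itemize}
The targets follow one another without gaps or overlaps, starting at
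position $2$.

Block $j\geq1$ of $\beta$ consists of $2j+1$ pairs $\{2y,2y+1\}$. In both cases
above, $0\leq\ell_n\leq n\leq k$, so the target of block $k$ consists of at most
three blocks with indices in $[k,2k]$. It thus has between $2k+1$ and $6(2k+1)$
pairs. Cut it into $2k+1$ consecutive groups of one to six pairs each, and
assign these groups in order to the $2k+1$ positions of block $k$ of $\alpha$.
If the group of $x$ begins with the pair $\{2y,2y+1\}$, let $f(x)=2y+\alpha(x)$.

The function $f$ is recursive in $Z$. It preserves colours, because $f(x)$ has
parity $\alpha(x)$ and lies in a block which is striped or has colour
$\alpha(x)$. Finally, $f(1)\leq3$ and $1\leq f(x+1)-f(x)\leq13$ for all $x$, so
Definition \ref{defn:qi} holds with $A=13$ and $B=0$.
\end{claimproof}

\begin{claim}\label{clm:decode}
Every reduction $f$ from $\alpha$ to $\beta$ computes a branch of $T$.
\end{claim}

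\begin{claimproof}
Take $g$ and $D$ satisfying (i)--(iii) of the Block Lemma, and let $n$ be large.
The ratio of successive factorials tends to infinity. So by (i) and
(\ref{eqn:window}), the only window which can come within distance $D$ of
$g(n!)$ is $W_n$, and for $n!\leq k<(n+1)!$ the only windows which can come
within distance $D$ of $g(k)$ are $W_n$ and $W_{n+1}$.

Since $n!\in X$, property (iii) shows that $g(n!)$ is within distance $D$ of
$Y$, hence of $W_n$. Using $f$, we can therefore find a $\sigma_n\in T_n$ with
\begin{equation}\label{eqn:test}
|L(n!)-n\cdot v(\sigma_n)|\leq D+4.
\end{equation}

Now let $n!\leq k<(n+1)!$. By (iii), $L(k+1)=L(k)$ unless $g(k)$ is within
distance $D$ of $W_n\cup W_{n+1}$. By (\ref{eqn:window}), there are $O(\sqrt n)$
such values of $g(k)$. By (ii), each is taken for at most $D$ of these $k$, and
$|L(k+1)-L(k)|\leq D$. Hence
\[
|L((n+1)!)-L(n!)|=O(\sqrt n).
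\]
Combining this with (\ref{eqn:test}) for $n$ and $n+1$ gives
$|(n+1)v(\sigma_{n+1})-n\cdot v(\sigma_n)|=O(\sqrt n)$. As $v$ is bounded, there
are constants $E$ and $N\in\bbbn$ such that
\[
|v(\sigma_{n+1})-v(\sigma_n)|\leq E/\sqrt n\quad\text{for all }n\geq N.
\]
We may assume that $N\geq4E^2$.

Let $i\in\bbbn$ and $n\geq16^iN$. Then $\sigma_n$ and $\sigma_{n+1}$ have length
at least $i$, and their rates differ by at most $\frac12\cdot4^{-i}$. By
(\ref{eqn:gap}), $\sigma_n\res i=\sigma_{n+1}\res i$. Thus
$\tau_i=\sigma_{16^iN}\res i$ is a prefix of every $\sigma_n$ with
$n\geq16^iN$. In particular, $\tau_i\in T$ and $\tau_{i+1}$ extends $\tau_i$.
The union of the $\tau_i$ is a branch of $T$ which is recursive in $f$.
\end{claimproof}

As $T$ has branches but no recursive branch, Claims \ref{clm:exists} and
\ref{clm:decode} show that $\alpha\leq_{qi}\beta$ by a strictly increasing
reduction, while $\alpha\not\leq_{mqi}\beta$. Only the last assertion of the
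theorem remains.

\begin{claim}\label{clm:strict}
$\beta\not\leq_{qi}\alpha$.
\end{claim}

\begin{claimproof}
Suppose that there is a reduction from $\beta$ to $\alpha$, and apply the Block
Lemma to it. For large $n$ and $k\in W_n$, property (iii) puts $g(k)$ within
distance $D$ of a factorial, which must be $n!$ by (i) and (\ref{eqn:window}).
So $|W_n|\leq D(2D+1)$ by (ii). On the other hand, (\ref{eqn:gap}) shows that
$n\cdot|v(Z_n)-v(Z'_n)|$ tends to infinity whenever $Z_n$ and $Z'_n$ are the
prefixes in $T_n$ of two distinct branches. Since $T$ has infinitely many
branches, $|W_n|$ tends to infinity, a contradiction.
\end{claimproof}

This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Conclusions and Future Investigations}

This paper reproved the separation of quasi-isometry from recursive
quasi-isometry using only solid and striped blocks. Claims \ref{clm:exists} and
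\ref{clm:decode} apply unchanged to any infinite recursive binary tree $T$.
Every such tree thus yields two recursive binary strings for which the oracles
computing a reduction are exactly the oracles computing a branch of $T$.

The construction is asymmetric, as $\beta$ offers many striped blocks where
$\alpha$ has only one. It does not settle whether two recursive strings can be
quasi-isometrically reducible to each other with no recursive reduction in
either direction.

\end{document}
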